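# Cycle time asymmetry reveals direction and friction of a flowing environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** A driven molecule that interacts with a flowing environment needs different times for forward and backward cycles. Which direction is faster has been known only from numerical work and small solvable models. We decide this question for the mean time per cycle in long runs. For a Brownian cycle coupled to any number of particles by any smooth, rotation-invariant potential, we prove that backward cycles are strictly faster whenever the environment drifts forward no faster than the free system. The ratio of forward to backward times then lies between 1 and $1+2\Gamma$, where $\Gamma$ is the relative friction of the environment, and both limits are optimal. A weak counterflow reverses the ordering. For the lattice model of Voráč, Maass and Ryabov at equal biases, we prove the ordering for every ring size, bias and interaction strength. Moving the repulsion to neighboring sites reverses it by an unbounded factor, already for single cycles.

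---

Single-molecule experiments can time individual folding transitions and individual forward and backward steps of molecular motors.$^{1,2}$ For a single Markovian coordinate, transitions and cycles take equally long in both directions.$^{3,4}$ A measured difference therefore points to external forcing$^{5}$ or to unobserved degrees of freedom.

Interactions are one source of such differences. In single files, uphill transitions were found to be faster than downhill ones.$^{6,7}$ Voráč, Maass and Ryabov$^{8}$ studied a cycle with bias $f$ coupled to one environment particle with bias $f_{\rm e}$. Their numerical results show that backward cycles are faster for $f_{\rm e}=f$, and that other orderings occur for $f_{\rm e}=0$.

Later work solved small networks$^{9}$ and derived fluctuation relations for cyclic first-passage times.$^{10,11}$ For general currents, the mean passage times to distant thresholds are determined by a cumulant generating function.$^{12,13}$ They coincide if the current's effective affinity accounts for all dissipation.$^{14}$ To our knowledge, none of these results says which direction is faster in an interacting many-body environment, or by how much.

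Here we answer both questions for long runs of cycles. We first treat the continuum counterpart of the model of ref 8, with arbitrarily many particles, and then return to the lattice.

A reaction coordinate $x$ and $J$ environment particles $y_j$ move on a ring of length $\ell$:

$$
dx=(f-\partial_xU)\,dt+\sqrt2\,dB_0,\qquad dy_j=(f_{\rm e}-D_j\partial_{y_j}U)\,dt+\sqrt{2D_j}\,dB_j .\tag{1}
$$

The $B_j$ are independent Brownian motions, $f>0$, and both $k_{\rm B}T$ and the diffusion coefficient of $x$ are set to one. The potential $U(x,y_1,\dots,y_J)$ is smooth, periodic in each argument, and unchanged by a common rotation of all particles. We assume $\partial_xU\not\equiv0$, so that the system is coupled to the environment. Otherwise $U$ is arbitrary and may contain attraction, repulsion and many-body terms. The friction of the environment relative to that of the system is $\Gamma=\sum_j1/D_j$. For identical particles, $\Gamma=J$.

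We stop a clock when the unwrapped displacement of $x$ first reaches $\pm n\ell$, and write $\tau_n^\pm$ for the mean time given the sign. The times of ref 8 are $\tau_1^\pm$. Let $\lambda(\theta)=\lim_{t\to\infty}t^{-1}\ln\langle e^{\theta[x(t)-x(0)]}\rangle$. If the mean velocity $\lambda'(0)$ is positive, this convex function has a second zero at $\theta=-\mathcal A<0$. The mean times per cycle are$^{12,13}$

$$
\bar\tau^\pm\equiv\lim_{n\to\infty}\frac{\tau_n^\pm}{n}=\frac{\ell}{v^\pm},\qquad v^+=\lambda'(0),\quad v^-=-\lambda'(-\mathcal A).\tag{2}
$$

Section S1 of the Supporting Information proves eq 2 uniformly in the initial state. A strict inequality between $\bar\tau^+$ and $\bar\tau^-$ thus holds for $\tau_n^\pm$ at all large $n$, however the environment is prepared.

Our analysis rests on a convexity property of $\lambda$ that is stronger than the usual one. Put $F=f-f_{\rm e}$, $\tilde U=U-Fx$, $\mathbf e=(1,0,\dots,0)$, $\mathbf 1=(1,\dots,1)$ and $D={\rm diag}(1,D_1,\dots,D_J)$. The generator of eq 1 is

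$$
\mathcal L=e^{\tilde U}\nabla\cdot e^{-\tilde U}D\nabla+f_{\rm e}\mathbf 1\cdot\nabla ,
$$

and $\lambda(\theta)$ is the principal eigenvalue of $e^{-\theta x}\mathcal Le^{\theta x}$ on periodic functions. The principal eigenfunction is unique and hence rotation invariant, so the last term of $\mathcal L$ contributes only $f_{\rm e}\theta$. Conjugating the first term with $e^{U/2}$ gives

$$
\lambda(\theta)=f_{\rm e}\theta+\mu(\theta+F/2),\tag{3}
$$

where $\mu(\varphi)$ is the principal eigenvalue of

$$
H_\varphi=(\nabla+\varphi\mathbf e)\cdot D(\nabla+\varphi\mathbf e)-V,\qquad V=\tfrac14\nabla\tilde U\cdot D\nabla\tilde U-\tfrac12\nabla\cdot D\nabla\tilde U .
$$

For smooth periodic $\psi>0$ with $\int\psi^2=1$, define

$$
\sigma[\psi]=\min_{\chi\ \rm periodic}\int\psi^2(\mathbf e+\nabla\chi)\cdot D(\mathbf e+\nabla\chi),\qquad E[\psi]=\int(\nabla\psi\cdot D\nabla\psi+V\psi^2).
$$

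Then

$$
\mu(\varphi)=\Phi(\varphi^2),\qquad \Phi(q)=\max_\psi\{q\,\sigma[\psi]-E[\psi]\}.\tag{4}
$$

This variational formula is due to Nadin,$^{15}$ building on Holland.$^{16}$ We include a derivation because we need the maximizer. Let $\psi_R$ and $\psi_L$ be the positive right and left eigenfunctions of $H_\varphi$, and put $\mathbf c=\varphi\mathbf e+\nabla\ln(\psi_R/\psi)$. Multiplying $\mu=H_\varphi\psi_R/\psi_R$ by $\psi^2$ and integrating by parts yields

$$
\mu=\int\psi^2\,\mathbf c\cdot D\mathbf c-E[\psi]\ \ge\ \varphi^2\sigma[\psi]-E[\psi].
$$

For $\psi^2\propto\psi_L\psi_R$, one has $\nabla\cdot(\psi^2D\mathbf c)\propto\psi_LH_\varphi\psi_R-\psi_RH_{-\varphi}\psi_L=0$. This is the Euler–Lagrange equation of the minimization in $\sigma$, so equality holds.

The property we need is

$$
\Phi'\ \text{is strictly increasing},\qquad \frac1{1+\Gamma}\le\Phi'<1 .\tag{5}
$$

As a maximum of linear functions, $\Phi$ is convex, and $\Phi'=\sigma[\psi]$ at the maximizer. The choice $\chi=0$ gives $\sigma\le1$. The maximizer and its minimizing $\chi$ are rotation invariant, so $\mathbf 1\cdot(\mathbf e+\nabla\chi)=1$. The Cauchy–Schwarz inequality then gives $\sigma\ge1/(\mathbf 1\cdot D^{-1}\mathbf 1)=1/(1+\Gamma)$.

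To prove strictness, suppose that $\Phi'$ is constant on an interval. A simple eigenvalue is analytic in $\varphi$, so $\Phi$ is affine everywhere. Its slope is 1, because a constant $\psi$ gives $\Phi(q)\ge q-{\rm const}$. But $\sigma[\psi]=1$ means that constant $\chi$ is the minimizer. This forces $\partial_x\psi=0$ and $\mathbf c=\varphi\mathbf e$, that is, $\psi\propto\psi_R$. At $\varphi=F/2$ we have $\psi_R=e^{-U/2}$, and hence $\partial_xU\equiv0$. This contradiction proves eq 5.

Now set $\varphi_+=F/2$, $\varphi_-=F/2-\mathcal A$ and $\sigma_\pm=\Phi'(\varphi_\pm^2)$. Let $\bar\sigma$ be the average of $\Phi'$ between $\varphi_+^2$ and $\varphi_-^2$. The relation $\lambda(0)=\lambda(-\mathcal A)$ reads $\bar\sigma(\varphi_-^2-\varphi_+^2)=f_{\rm e}\mathcal A$. Together with eqs 2–4, it gives

$$
\bar\sigma\,(\varphi_++\varphi_-)=-f_{\rm e},\qquad v^\pm=\pm(f_{\rm e}+2\varphi_\pm\sigma_\pm).\tag{6}
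$$

Eliminating $f_{\rm e}$, we obtain the exact identity

$$
v^--v^+=2\varphi_+(\bar\sigma-\sigma_+)+2\varphi_-(\bar\sigma-\sigma_-).\tag{7}
$$

Three results follow. Each holds for every $J$ and every admissible $U$.

***(i) Backward cycles are faster if the environment drifts forward no faster than the free system.***

$$
\bar\tau^+>\bar\tau^-\qquad\text{for }0<f_{\rm e}\le f .\tag{8}
$$

In this range $\varphi_+\ge0$ and $v^+>0$. Equation 6 gives $\varphi_-<-\varphi_+$, so $\sigma_+<\bar\sigma<\sigma_-$ by eq 5. The first term of eq 7 is therefore nonnegative and the second is positive, which proves eq 8.

Physically, $\sigma$ is an effective mobility. Backward cycles require faster motion relative to the flow, and they select environment configurations of higher mobility. For $f_{\rm e}=f$, the forward time equals the free time $\ell/f$. Every interaction, attractive or repulsive, then accelerates backward cycles.

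***(ii) The friction of the environment limits the asymmetry.***

$$
1<\frac{\bar\tau^+}{\bar\tau^-}<(1+\Gamma)\,\frac{f+2\Gamma f_{\rm e}}{f+\Gamma f_{\rm e}}\le1+2\Gamma\qquad\text{for }0<f_{\rm e}\le f .\tag{9}
$$

Indeed, eqs 5 and 6 give

$$
v^+=f_{\rm e}+F\sigma_+\ge\frac{f+\Gamma f_{\rm e}}{1+\Gamma},\qquad v^-=-f_{\rm e}+\Big(F+\frac{2f_{\rm e}}{\bar\sigma}\Big)\sigma_-<f+2\Gamma f_{\rm e},
$$

and their quotient is eq 9.

The limits 1 and $1+2\Gamma$ are optimal. The first is approached as $U\to0$. The second is approached at $f_{\rm e}=f$ with one environment particle in a steep sawtooth potential (Section S2). For identical particles, a ratio of at least 3 thus requires two or more environment particles, and a ratio of at least 5 requires three or more.

***(iii) A weak counterflow reverses the ordering.***

$$
\bar\tau^+=\bar\tau^-\quad\text{for }f_{\rm e}=0,\qquad\qquad \bar\tau^+<\bar\tau^-\quad\text{for }-\frac{f}{1+2\Gamma}\le f_{\rm e}<0 .\tag{10}
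$$

For $f_{\rm e}=0$, eq 6 gives $\varphi_-=-\varphi_+$, and eq 7 vanishes. This is the known consequence of the fluctuation symmetry.$^{12,14}$ The same symmetry holds on the lattice, so the asymmetry reported in ref 8 for $f_{\rm e}=0$ does not contribute to the long-run times.

In the stated counterflow range, $F\ge2(1+\Gamma)|f_{\rm e}|$. Hence $v^+\ge|f_{\rm e}|>0$ and $\varphi_-=-F/2+|f_{\rm e}|/\bar\sigma\le0$. Since $\varphi_++\varphi_->0$, we have $\sigma_-<\bar\sigma<\sigma_+$. The first term of eq 7 is now negative and the second is nonpositive, which proves eq 10.

Can result (i) be extended to an environment that outruns the system? It cannot. For $J=1$, $D_1=1$ and $U=\eta\cos[p(x-y_1)]$ with $p\ell\in2\pi\mathbb N$, Section S2 gives

$$
v^--v^+=\eta^2\,\frac{p^2f^2f_{\rm e}\,(4p^2+f^2-f_{\rm e}^2)}{8P_+P_-^2}+O(\eta^4),\qquad P_\pm=p^2+\tfrac14(f\mp f_{\rm e})^2 .\tag{11}
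$$

For every $f_{\rm e}>f$, both orderings therefore occur on a sufficiently long ring.

We now turn to the lattice model of ref 8 with $f_{\rm e}=f>0$ and $N\ge3$ sites, so that $\ell=N$. Let $r$ be the position of the system particle relative to the environment particle, and let $U(r)$ be their interaction energy. Each particle hops forward or backward with rate $e^{\pm f/2}e^{-\Delta U/2}$. Write $w_\pm(r)=e^{-[U(r\pm1)-U(r)]/2}$ and $W=w_++w_-$. Then $\lambda(\theta)$ is the Perron root of

$$
(L_\theta\psi)(r)=2\cosh\tfrac{f+\theta}2\,\big[e^{\theta/2}w_+\psi(r+1)+e^{-\theta/2}w_-\psi(r-1)\big]-2\cosh\tfrac f2\;W\psi(r).\tag{12}
$$

At $\theta=0$, the stationary law of $r$ is proportional to $e^{-U}$. Consequently

$$
v^+=2\kappa\sinh\tfrac f2,\qquad\kappa=\frac{\sum_re^{-[U(r)+U(r+1)]/2}}{\sum_re^{-U(r)}} .\tag{13}
$$

By the Cauchy–Schwarz inequality, $\kappa<1$ for every nonconstant $U$. Thus $\bar\tau^+$ always exceeds the free time. The ordering of $\bar\tau^+$ and $\bar\tau^-$, however, depends on the shape of $U$.

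***(iv) For on-site interaction, backward cycles are faster at all parameter values.*** Let $U(0)=g$ and $U=0$ elsewhere, as in ref 8. Then

$$
\bar\tau^+>\bar\tau^-\qquad\text{for all }N\ge3,\ f>0,\ g\ne0 .\tag{14}
$$

Together with eq 13, this establishes the long-run form of findings (i) and (iii) of ref 8. The proof uses the exact dispersion relation of eq 12 and is given in Section S3.

***(v) Nearest-neighbor repulsion can make backward cycles arbitrarily slower, even single ones.*** Let $N\ge5$, $U(\pm1)=g$, and $U=0$ elsewhere. Put $a=e^{-g/2}$, so that $\kappa=(N-4+4a)/(N-2+2a^2)$. Single cycles are sampled consecutively in the steady state. Then

$$
\liminf_{f\to\infty}\frac{\tau_1^-}{\tau_1^+}\ge\frac{\kappa\,e^{g/2}}{2N},\qquad\lim_{f\to\infty}\frac{\bar\tau^-}{\bar\tau^+}\ge\frac{\kappa\,e^{g/2}}{2N},\tag{15}
$$

and the right side diverges as $g\to\infty$.

To see this, let $\pi^\pm$ be the fractions of forward and backward cycles. Counting the net displacement gives $N(\pi^+-\pi^-)=v^+(\pi^+\tau_1^++\pi^-\tau_1^-)$. Hence $\tau_1^+\le\bar\tau^+=N/[2\kappa\sinh(f/2)]$.

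Now fix $g$ and let $f$ be large. From any configuration, a backward hop of either particle precedes completion with probability $O(e^{-f})$. By the strong Markov property, $N+1$ such hops precede it with probability $O(e^{-(N+1)f})$. Backward completion needs $N$ backward hops of the system particle and has probability at least of order $e^{-Nf}$.

Given backward completion, the environment particle therefore moves only forward, with probability $1-O(e^{-f})$. In that case $r$ winds around the ring and must leave the cage $r=0$ at least once. The mean holding time there is $1/[4a\cosh(f/2)]$, whatever the sequence of hops. This proves the first bound.

For the second bound, put $\theta=-f+\vartheta$. As $f\to\infty$, the matrix $e^{-f/2}L_\theta$ tends to an irreducible cyclic matrix. Its Perron root $\Lambda$ obeys $\prod_r[\Lambda+W(r)]=(1+e^{-\vartheta})^N$. Since $\prod_rW(r)\ge2^N$, this root has a zero, at which

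$$
0<-\Lambda'(\vartheta)\le\frac{N}{\sum_r1/W(r)}\le2aN .
$$

Simple eigenvalues converge together with their derivatives, so $\lim e^{f/2}\bar\tau^-\ge1/(2a)$. This completes the proof of eq 15. The contrast with result (i) arises because a caged pair stalls on the lattice, whereas in eq 1 it is still carried by the flow.

In summary, for homogeneous Brownian cycles with $-f/(1+2\Gamma)\le f_{\rm e}\le f$, the sign of $\bar\tau^+-\bar\tau^-$ equals the sign of the environmental flow. It does not depend on the number of particles or on the type of interaction. For $0<f_{\rm e}\le f$, the size of the asymmetry gives the optimal estimate $\Gamma>(\bar\tau^+/\bar\tau^--1)/2$. On a lattice, the ordering holds for on-site interaction but is not universal.

Results (i)–(iv) concern long runs. We have not proved the single-cycle inequality $\tau_1^+>\tau_1^-$ for the on-site model, and we have not treated inhomogeneous cycles or strict hard cores.

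## Supporting Information

### S1. Mean times per cycle

The argument applies to both models. Take $\theta\in\{0,-\mathcal A\}$, let $\psi_\theta>0$ be the principal eigenfunction of the tilted generator, and let $T$ be the exit time. Because $\lambda(\theta)=0$, the weight

$$
e^{\theta\Delta x}\,\psi_\theta(\text{final state})/\psi_\theta(\text{initial state})
$$

defines a Markov law $Q_\theta$, the Doob transform. It is ergodic and has mean velocity $\lambda'(\theta)$. The state space is compact, so the ratio of eigenfunctions is bounded above and away from zero.

Changing measure between $Q_0$ and $Q_{-\mathcal A}$ shows that each law exits against its own drift with probability $O(e^{-\mathcal An\ell})$. Solving the Poisson equation for the local velocity gives

$$
\Delta x(t)=\lambda'(\theta)t+M_t+O(1),
$$

where $M$ is a $Q_\theta$-martingale whose predictable quadratic variation grows at most linearly. Optional stopping yields $\langle T\rangle_{Q_\theta}=O(n)$ and $\langle M_T^2\rangle_{Q_\theta}=O(n)$. Hence

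$$
\big\langle\,\big|T-n\ell/|\lambda'(\theta)|\big|\,\big\rangle_{Q_\theta}=O(\sqrt n).
$$

On exit in the drift direction of $Q_\theta$, the factor $e^{\theta\Delta x}$ is constant. The conditional law of the original process thus has a bounded density with respect to $Q_\theta$. It follows that $\tau_n^\pm=n\ell/v^\pm+O(\sqrt n)$, uniformly in the initial state.

### S2. Optimality of the bounds

*Strong coupling.* Take $J=1$, $D_1=1/\Gamma$, $U=\beta u(x-y_1)$ and $f=f_{\rm e}=\beta f_1$. On functions of $x-y_1$, with $D_r=1+1/\Gamma$,

$$
H_\varphi=\frac{\varphi^2}{1+\Gamma}+D_r\Big[\Big(\partial+\frac{\varphi}{D_r}\Big)^2-\frac{\beta^2u'^2}4+\frac{\beta u''}2\Big].
$$

For $s>0$, let $\psi>0$ have logarithmic derivative $\beta\sqrt{s+u'^2/4}-\varphi/D_r$. It is periodic when $\varphi/(\beta D_r)$ equals the ring average of $\sqrt{s+u'^2/4}$. In that case

$$
H_\varphi\psi/\psi=\varphi^2/(1+\Gamma)+\beta^2D_rs+O(\beta)
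$$

uniformly on the ring. The eigenvalue $\mu(\varphi)$ lies between the minimum and maximum of this ratio.

Let $\beta\to\infty$, and then let $u$ approach a sawtooth with $|u'|=2\sqrt{q_0}/D_r$. We obtain

$$
\beta^{-2}\Phi(\beta^2q)\to\frac{q+\Gamma\max(q-q_0,0)}{1+\Gamma}.
$$

The range $q\le q_0$ follows from $q>q_0$, because $\Phi(q)-q/(1+\Gamma)$ is nondecreasing and vanishes at $q=0$.

For $\sqrt{q_0}<(1+\Gamma)f_1$, the nonzero solution of $f\mathcal A=\Phi(\mathcal A^2)$ lies beyond the kink of the limit function. There $\Phi'\to1$ by convexity, so $v^-/f-(2\mathcal A/f-1)\to0$. Finally, letting $\sqrt{q_0}\uparrow(1+\Gamma)f_1$ gives $\mathcal A/f\to1+\Gamma$. Since $v^+=f$, we conclude that $v^-/v^+\to1+2\Gamma$.

*Weak coupling.* For $D_1=1$ and $U=\eta\cos[p(x-y_1)]$,

$$
H_\varphi=\tfrac12\varphi^2+2(\partial+\varphi/2)^2-\tfrac14F^2+\tfrac12FU'+U''-\tfrac12U'^2 .
$$

Second-order perturbation theory about the constant eigenfunction gives

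$$
\Phi(q)=q-\frac{F^2}4+\frac{\eta^2p^2}4\Big[\frac{p^2+F^2/4}{p^2+q}-1\Big]+O(\eta^4).
$$

Odd orders vanish because $\eta\to-\eta$ is a translation. To leading order, $\varphi_+=(f-f_{\rm e})/2$ and $\varphi_-=-(f+f_{\rm e})/2$. Substitution into eq 7 yields eq 11.

### S3. Proof of eq 14

Put $a=e^{-g/2}$, $b=(a-1)^2/a>0$ and $m=N-2$. Then $W(0)=2/a$, $W(\pm1)=1+a$, and $W=2$ elsewhere. Equation 13 gives $1-\kappa=ab/(N-1+a^2)$.

*Dispersion relation.* Write

$$
\theta=-2\alpha,\qquad\zeta=\alpha-\frac f2,\qquad\varepsilon=\frac{\cosh(f/2)}{\cosh\zeta},\qquad s=\frac{\lambda}{2\cosh\zeta}.
$$

The substitution $\psi=e^{U/2+\alpha r}u$ turns the eigenvalue problem of eq 12 into

$$
u(r+1)+u(r-1)=[\varepsilon W(r)+s]\,u(r),\qquad u(r+N)=e^{-N\alpha}u(r).
$$

Hence $\cosh N\alpha=C(\varepsilon,s)$, where $2C$ is the trace of the transfer matrix around the ring. With $2\cosh k=2\varepsilon+s$, $d_0=2\varepsilon/a+s$ and $d_1=\varepsilon(1+a)+s$, multiplying the matrices gives

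$$
2C=e^{Nk}\Theta(k)+e^{-Nk}\Theta(-k),\qquad\Theta(k)=\frac{(d_1-e^{-k})[(d_1-e^{-k})d_0-2]}{2e^{2k}\sinh k}.
$$

The matrix $L_{-2f}$ is the tilted generator of the reversible walk $r$, with a nonzero field counting its winding. Its Perron root is therefore positive, and $\mathcal A<2f$. At the zero $\alpha=\mathcal A/2$ we thus have $s=0$ and $\varepsilon=\cosh k$ with $k>0$. There,

$$
\Theta(\pm k)=1\pm b\,\varepsilon\,e^{\mp2k}\sinh k,\qquad\frac{d}{ds}\Theta(\pm k)=\pm\frac{b(a+1)\varepsilon^2e^{\mp2k}}{2\sinh k}.
$$

Introduce

$$
h=\tanh k,\qquad\omega=h\coth mk,\qquad R=\varepsilon^2\,\frac{\sinh mk}{\sinh k},\qquad S=N(1+h^2+2\omega).
$$

Using $N\sinh Nk=RS\sinh k$, we find

$$
\cosh N\alpha=\cosh Nk+bR\,\frac{\varepsilon^2-1}{\varepsilon},\tag{S1}
$$

$$
C_\varepsilon\equiv\partial_\varepsilon C=R[S+b(1+h^2+m\omega)],\qquad B\equiv2\partial_sC=R[S+b(N\omega+a+1)].
$$

In particular, $\xi\equiv\cosh\alpha>\varepsilon$.

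*Reduction to one inequality.* Differentiating the dispersion relation, with $d\varepsilon/d\alpha=-\varepsilon\tanh\zeta$, gives

$$
v^-=\frac{2\cosh\zeta}{B}\,\big[N\sinh N\alpha+\varepsilon C_\varepsilon\tanh\zeta\big].
$$

The definition of $\varepsilon$ implies $\tanh\zeta=(\xi-\varepsilon)/\sinh\alpha$ and $\sinh(f/2)=(\varepsilon\xi-1)\cosh\zeta/\sinh\alpha$. With $G(\alpha)=N\sinh\alpha\sinh N\alpha$, the claim $v^->v^+$ is therefore equivalent to

$$
G(\alpha)-\kappa B(\varepsilon^2-1)>\varepsilon(\xi-\varepsilon)(\kappa B-C_\varepsilon).\tag{S2}
$$

*Right side of eq S2.* Let $\delta=\omega-1/m$. The inequalities $\tanh mk\le mh$ and $\coth mk\le\coth mh\le1/(mh)+mh/3$ give $0\le\delta\le mh^2/3$. Direct substitution yields

$$
\kappa B=R\Big[S+b\Big(N\omega+1-\frac2m-K\Big)\Big],\qquad K=\frac{N[ah^2+(a^2+1)\delta]}{N-1+a^2}>\delta .\tag{S3}
$$

Consequently

$$
\kappa B-C_\varepsilon=bR(2\delta-K-h^2)<\tfrac13\,bR\,mh^2 .\tag{S4}
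$$

*Left side of eq S2.* Define $\gamma(\alpha)=dG/d(\cosh N\alpha)=\cosh\alpha+N\sinh\alpha\coth N\alpha$. Then

$$
\frac{d\gamma}{d\cosh\alpha}=1+N\Big[\coth\alpha\coth N\alpha-\frac N{\sinh^2N\alpha}\Big]\ge N+1,
$$

because $\sinh N\alpha\,\cosh(N-1)\alpha\ge N\sinh\alpha$. Since $\cosh N\alpha$ is a convex increasing function of $\cosh\alpha$, integration from $k$ to $\alpha$ gives

$$
G(\alpha)\ge G(k)+(\cosh N\alpha-\cosh Nk)\Big[\gamma(k)+\frac{N+1}2(\xi-\varepsilon)\Big].
$$

Here $G(k)=(\varepsilon^2-1)RS$ and $\gamma(k)=\varepsilon(1+Nh\coth Nk)$. Moreover,

$$
N\omega-Nh\coth Nk=\frac{2N\sinh^2k}{\sinh mk\,\sinh Nk}\le\frac2m .
$$

Inserting eqs S1 and S3, we obtain

$$
G(\alpha)-\kappa B(\varepsilon^2-1)>\frac{N+1}2\,bRh^2\,\varepsilon(\xi-\varepsilon).
$$

As $(N+1)/2>m/3$, this and eq S4 imply eq S2, which proves eq 14.

## References

1. Neupane, K.; Foster, D. A. N.; Dee, D. R.; Yu, H.; Wang, F.; Woodside, M. T. *Science* **2016**, *352*, 239.
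2. Nishiyama, M.; Higuchi, H.; Yanagida, T. *Nat. Cell Biol.* **2002**, *4*, 790.
3. Berezhkovskii, A. M.; Hummer, G.; Bezrukov, S. M. *Phys. Rev. Lett.* **2006**, *97*, 020601.
4. Qian, H.; Xie, X. S. *Phys. Rev. E* **2006**, *74*, 010902.
5. Gladrow, J.; Ribezzi-Crivellari, M.; Ritort, F.; Keyser, U. F. *Nat. Commun.* **2019**, *10*, 55.
6. Ryabov, A.; Lips, D.; Maass, P. *J. Phys. Chem. C* **2019**, *123*, 5714.
7. Shin, J.; Berezhkovskii, A. M.; Kolomeisky, A. B. *J. Phys. Chem. Lett.* **2020**, *11*, 4530.
8. Voráč, D.; Maass, P.; Ryabov, A. *J. Phys. Chem. Lett.* **2020**, *11*, 6887; arXiv:2006.11247.
9. Shin, J.; Kolomeisky, A. B. *J. Chem. Phys.* **2020**, *153*, 124103. Shin, J.; Berezhkovskii, A. M.; Kolomeisky, A. B. arXiv:2105.04705.
10. Piephoff, D. E.; Cao, J. arXiv:2501.09087.
11. Busiello, D. M.; Liang, S.; Pigolotti, S. arXiv:2601.18136.
12. Gingrich, T. R.; Horowitz, J. M. *Phys. Rev. Lett.* **2017**, *119*, 170601.
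13. Neri, I. arXiv:2504.03441.
14. Raghu, A.; Neri, I. *New J. Phys.* **2025**, *27*, 124602.
15. Nadin, G. *SIAM J. Math. Anal.* **2010**, *41*, 2388.
16. Holland, C. J. *Commun. Pure Appl. Math.* **1978**, *31*, 509.
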